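# Energy and angular momentum balance for spinning binaries at all post-Newtonian orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what energy and angular momentum balance implies for gravitational radiation reaction in a binary with arbitrarily oriented spins, at every post-Newtonian (PN) order. Through linear order in the spins we solve the balance equations in closed form and prove that the solution is unique up to gauge. At order $(k+5/2)$PN it has $2(k+1)(2k+1)$ spin-orbit gauge parameters. At quadratic order in the spins the equations remain solvable, but they leave exactly $16k+6$ physical coefficients undetermined. Of these, $8k+1$ remain even if the spin torques are known. At any order in spin, the fluxes together with the spin changes, deflection and time delay in scattering fix the local reaction up to gauge.

## 1 Introduction and Summary

Models of eccentric, precessing binaries need the radiation-reaction force at each point of the orbit. This force is harder to compute from Einstein's equations than the fluxes of energy and angular momentum at infinity. One would therefore like to know when it can be inferred from the fluxes.

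We set $G=c=1$ and count a spin formally as being of order $mrv$. Conservative spin effects then begin at 1PN order and dissipative ones at 3.5PN order. The leading spin-orbit and spin-spin reaction terms have been derived directly by Will [1], Wang and Will [2], and Maia *et al.* [3].

The balance method for general orbits is due to Iyer and Will [4]. For spinless bodies it fixes the force up to 2, 6 and 12 gauge parameters at 2.5PN, 3.5PN and 4.5PN order [4,5], apart from a recoil term [6]. Zeng and Will [7] applied it to the 3.5PN spin-orbit terms. They found 54 equations for 62 coefficients, four of the equations being redundant, and showed that the 12 free parameters are gauge. They proposed the spin-spin terms as the next step.

Bini and Damour [8] gave a constructive version of the method for planar orbits. Aligned spins were treated by Khalil *et al.* [9], and to next-to-leading order by Bini and Di Russo [10]. Morras [11] recently showed that orbit-averaged balance at spin-spin order must include the reaction torque on the spins. To our knowledge, the instantaneous balance equations for arbitrarily oriented spins have not been solved beyond the order of [7], and it has not been established when their solution is unique.

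This paper treats all orders at once. We call the $(k+5/2)$PN terms "order $k$". We work to first order in the reaction, with constant masses and spin magnitudes, and with the local expressions defined in Sec. 2. The results are as follows.

1. **Existence.** Through quadratic order in the spins, the balance equations are solvable to all PN orders if and only if the fluxes obey two conditions, one on circular and one on head-on orbits. The multipole fluxes of general relativity obey both. Through linear order in the spins, Eq. (8) gives a solution in closed form.

2. **Uniqueness at spin-orbit order.** Through linear order in the spins, every solution is a gauge transform of Eq. (8). The torque-free solutions have $(k+1)(k+2)$ spinless and $2(k+1)(2k+1)$ spin-orbit parameters at order $k$. The spin-orbit number is the 12 of [7] at 3.5PN order, 30 at 4.5PN order and 56 at 5.5PN order.

3. **Failure at spin-spin order.** At quadratic order in the spins, the solutions modulo gauge have exactly $16k+6$ free coefficients at order $k$. If the torques are prescribed, $8k+1$ remain. At 3.5PN order these numbers are 22 and 9. No balance equation of higher PN order fixes these coefficients.

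4. **The missing data.** At every order in spin, two solutions are gauge equivalent if and only if they give the same spin changes, deflection and time delay on hyperbolic orbits.

Section 2 sets up the equations. Section 3 gives the closed solution and compares it with [7]. Section 4 proves results 4 and 2, and Sec. 5 treats the terms quadratic in the spins. Section 6 contains concluding remarks. Appendix A proves the lemma on total derivatives used throughout. Appendix B extends the spin-orbit existence and uniqueness statements to nonpolynomial terms on bound orbits.

## 2 Two-body equations of motion with spin

Let $m$ and $\mu$ be the total and reduced masses, $\mathbf x=r\mathbf n$ the separation, $\mathbf v=\dot{\mathbf x}$, and $\mathbf S_A$ ($A=1,2$) the spins. We write

$$u=m/r,\qquad \mathbf L=\mathbf x\times\mathbf v,\qquad \boldsymbol\ell=\mathbf n\times\mathbf v,\qquad \mathbf v_\perp=\mathbf v-\dot r\,\mathbf n ,$$

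and $\mathbf S_{A\perp}$ for the part of $\mathbf S_A$ orthogonal to $\mathbf n$.

Assign weight 1 to $\mathbf v$ and to $\boldsymbol\sigma_A=\mathbf S_A/(mr)$, weight 2 to $u$, and weight 0 to $\mathbf n$. Let $\mathcal M_q^w$ consist of $r^{-q}$ times the polynomials of weight $w$ in these variables that are covariant under rotations and reflections. Their coefficients may depend on the masses, which are fixed. We call such expressions *local*, and omit $w$ when referring to series in the weight.

By the classical description of invariants [12], local expressions are built from scalar and vector products. Time reversal, $(\mathbf v,\mathbf S_A)\to(-\mathbf v,-\mathbf S_A)$, multiplies them by $(-1)^w$. The words "even" and "odd" will refer to this sign.

The conservative motion has a Hamiltonian per unit reduced mass $H=p^2/2-u+\cdots$ in $\mathcal M_0$, whose omitted terms have even weights $\ge4$. Its angular momentum per unit reduced mass is $\mathbf J=\mathbf x\times\mathbf p+(\mathbf S_1+\mathbf S_2)/\mu$. The variables of [7] are of this kind. Other coordinates and spin conditions are reached by a conservative change of variables. With a reaction force $\mathbf F$ and reaction precessions $\boldsymbol\omega_A$,

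$$\dot{\mathbf x}=\frac{\partial H}{\partial\mathbf p},\qquad \dot{\mathbf p}=-\frac{\partial H}{\partial\mathbf x}+\mathbf F,\qquad \dot{\mathbf S}_A=(\boldsymbol\Omega_A+\boldsymbol\omega_A)\times\mathbf S_A, \tag{1}$$

where $\boldsymbol\Omega_A=\mu\,\partial H/\partial\mathbf S_A$. We eliminate $\mathbf p$ in favor of $\mathbf v$, and write the time derivative defined by (1) as $X+Y$. Here $X$ is conservative and $Y$ is the reaction. The reaction acceleration is $Y\mathbf v$, which equals $\mathbf F$ at leading order.

The leading part of $X$ is the Kepler derivative at fixed spins,

$$D=D_0-\frac ur\,\mathbf n\cdot\partial_{\mathbf v},\qquad D_0=\mathbf v\cdot\partial_{\mathbf x}. \tag{2}$$

It maps $\mathcal M_q^w$ into $\mathcal M_{q+1}^{w+1}$ and preserves the degree in the spins. The remainder $X-D$ raises the weight by at least 3 and never lowers that degree. The free derivative $D_0$ also preserves the power of $u$.

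Let $\Phi_E$ and $\boldsymbol\Phi_J$ be the fluxes per unit reduced mass. Let $\delta E$ and $\delta\mathbf J$ be the unknown dissipative (Schott) additions to $H$ and $\mathbf J$. With $\boldsymbol\tau=\mu^{-1}\sum_A\boldsymbol\omega_A\times\mathbf S_A$, the balance equations are

$$\begin{aligned}
\mathbf v\cdot\mathbf F+\mu^{-1}\textstyle\sum_A\boldsymbol\Omega_A\cdot(\boldsymbol\omega_A\times\mathbf S_A)+X\delta E&=-\Phi_E,\\
\mathbf x\times\mathbf F+\boldsymbol\tau+X\delta\mathbf J&=-\boldsymbol\Phi_J .
\end{aligned}\tag{3}$$

Each quantity is a formal series over $k\ge0$, whose terms of order $k$ satisfy

$$\begin{gathered}
\mathbf F\in\mathcal M_3^{2k+3},\qquad \boldsymbol\omega_A\in\mathcal M_3^{2k+2},\qquad \delta E\in\mathcal M_2^{2k+3},\qquad \delta\mathbf J\in\mathcal M_1^{2k+2},\\
\Phi_E\in\mathcal M_3^{2k+4},\qquad \boldsymbol\Phi_J\in\mathcal M_2^{2k+3}.
\end{gathered}\tag{4}$$

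For $k=1$, the terms linear in the spins are those of the ansatz in [7].

The variables refer to the instantaneous rest frame of the two bodies [13]. In a fixed frame the bodies acquire a momentum and a mass dipole of first order in the reaction, which produce the nonlocal 4.5PN term of [6]. The total energy and angular momentum differ from their rest-frame values only quadratically in these quantities, so Eq. (3) is unaffected.

## 3 Solution of the balance equations

Any solution of (3) requires the following two conditions.

**(C)** On circular orbits with spins normal to the orbital plane, $\Phi_E=\boldsymbol\ell\cdot\boldsymbol\Phi_J/r$.

**(A)** On head-on orbits with spins along the line of motion, $\mathbf n\cdot\boldsymbol\Phi_J=X\chi$ for some $\chi\in\mathcal M_1$.

To see (C), note that reflection in the orbital plane forces $\boldsymbol\omega_A$ and $\delta\mathbf J$ to be normal to it. The torques vanish, and $\delta E$ and $\delta\mathbf J$ are constant because the motion is a rigid rotation. The identity $\mathbf v\cdot\mathbf F=\boldsymbol\ell\cdot(\mathbf x\times\mathbf F)/r$, valid at $\dot r=0$, then gives (C). On the orbits in (A), $\mathbf n$ is constant and $\mathbf n\cdot\boldsymbol\tau=0$, so (A) holds with $\chi=-\mathbf n\cdot\delta\mathbf J$.

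The multipole fluxes [14] satisfy both conditions. Each mode of a rigidly rotating source carries energy and angular momentum in the ratio of its angular velocity, here $|\boldsymbol\ell|/r$. An axisymmetric source radiates no angular momentum about its axis, so $\chi=0$.

These conditions account for the four redundant equations in [7]. Condition (C) gives one relation per spin. So does (A), because the three radial monomials $\dot r^4,\dot r^2u,u^2$ in the flux must come from the two monomials $\dot r^3,\dot ru$ in $\chi$.

We now assume (C) and (A), work through linear order in the spins, and set $\boldsymbol\omega_A=0$. Replacing $\boldsymbol\Phi_J$ by $\boldsymbol\Phi_J-X(\chi\mathbf n)$ only shifts $\delta\mathbf J$, so we may take $\chi=0$.

At this order, scalars are polynomials in $\dot r$, $v^2$, $u$ and $\boldsymbol\ell\cdot\boldsymbol\sigma_A$. Pseudoscalars are linear in $\mathbf n\cdot\mathbf S_A$ and $\mathbf v_\perp\cdot\mathbf S_A$. By (A), the coefficient of $\mathbf n\cdot\mathbf S_A$ in $\mathbf n\cdot\boldsymbol\Phi_J$ vanishes at $\ell^2=v^2-\dot r^2=0$. Hence

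$$\mathbf n\cdot\boldsymbol\Phi_J=\sum_A\left[\ell^2\,b_A\,\mathbf n\cdot\mathbf S_A+c_A\,\mathbf v_\perp\cdot\mathbf S_A\right] \tag{5}$$

with local scalars $b_A$ and $c_A$. Define

$$\mathbf K=\sum_A\left[b_A(\mathbf n\cdot\mathbf S_A)\mathbf v_\perp+c_A\mathbf S_{A\perp}\right],\qquad
\mathbf G=\boldsymbol\Phi_J+X(r\mathbf K),\qquad h=\Phi_E-\frac{\boldsymbol\ell\cdot\mathbf G}{r}. \tag{6}$$

Since $\mathbf n\cdot\mathbf K=0$ and $X\mathbf n=\mathbf v_\perp/r$, we have $\mathbf n\cdot X(r\mathbf K)=-\mathbf v_\perp\cdot\mathbf K=-\mathbf n\cdot\boldsymbol\Phi_J$. Thus $\mathbf n\cdot\mathbf G=0$.

Let $\ddot r=X\dot r$, and set $\dot r=0$ at fixed $v^2$, $u$ and $\boldsymbol\ell\cdot\boldsymbol\sigma_A$. Then $r\ddot r=v^2-u+\cdots$ can replace $v^2$ as a variable of the formal series. For aligned spins $\mathbf K$ vanishes identically, so (C) says that $h$ vanishes when this variable does. The quotient

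$$h_1=\left.\frac{h}{\ddot r}\right|_{\dot r=0} \tag{7}$$

is therefore local. Furthermore, $h-X(\dot rh_1)=h-\ddot rh_1-\dot rXh_1$ vanishes at $\dot r=0$, and so is divisible by $\dot r$. The solution is

$$\boxed{\;\mathbf F=\frac{\mathbf n\times\mathbf G}{r}-\frac{h-X(\dot rh_1)}{\dot r}\,\mathbf n,\qquad \delta E=-\dot rh_1,\qquad \delta\mathbf J=r\mathbf K,\qquad\boldsymbol\omega_A=0 .\;} \tag{8}$$

Indeed, $\mathbf x\times\mathbf F=-\mathbf G$ and $\mathbf v\cdot\mathbf F=-\boldsymbol\ell\cdot\mathbf G/r-h+X(\dot rh_1)$, which are Eqs. (3). The weights agree with (4).

The division step (7) follows the idea of Bini and Damour [8]. Their choice $\delta\mathbf J=0$ is not available for precessing spins, since $\mathbf x\times\mathbf F$ has no component along $\mathbf n$. The term $r\mathbf K$ removes that component from the flux.

As a check, we insert the fluxes of Kidder [15], as quoted in [7], in terms of $\mathbf S=\mathbf S_1+\mathbf S_2$ and $\boldsymbol\xi=(m_2/m_1)\mathbf S_1+(m_1/m_2)\mathbf S_2$. In units of $4\mu/(5r^3)$, the coefficients in (5) are

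$$\begin{aligned}
b_S&=12v^2-18\dot r^2+\tfrac{25}3u, & c_S&=\dot r\,(12v^2-12\dot r^2+2u),\\
b_\xi&=\tfrac{29}3v^2-15\dot r^2+\tfrac{19}3u, & c_\xi&=\dot r\,(\tfrac{31}3v^2-10\dot r^2+\tfrac43u).
\end{aligned}$$

Equation (7) gives

$$h_1=-\frac{16\mu m}{5r^2}v^2-\frac{4\mu}{5r^3}\left[(6v^2-4u)\,\boldsymbol\ell\cdot\mathbf S+(7v^2-\tfrac83u)\,\boldsymbol\ell\cdot\boldsymbol\xi\right].$$

All 30 spin-orbit coefficients of the resulting force agree with the solution of [7] at the following values of its parameters: $\alpha=\beta=\alpha_2=\gamma_{11}=\gamma_{12}=0$, with $(\gamma_4,\gamma_7,\gamma_9)=(96,-48,-100/3)$ for $\mathbf S$ and $(80,-116/3,-76/3)$ for $\boldsymbol\xi$.

## 4 Gauge freedom and the arbitrary coefficients

A gauge transformation of order $k$ is the change of variables

$$\mathbf x\to\mathbf x+\boldsymbol\zeta,\qquad \mathbf v\to\mathbf v+X\boldsymbol\zeta,\qquad \mathbf S_A\to\mathbf S_A+\boldsymbol\theta_A\times\mathbf S_A, \tag{9}$$

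with $\boldsymbol\zeta\in\mathcal M_1^{2k+1}$ and $\boldsymbol\theta_A\in\mathcal M_2^{2k+1}$. If $Z$ denotes the corresponding vector field, then $Y\to Y+[X,Z]$. The commutator has no $\mathbf x$-component and is tangent to the spin spheres, so the form (1) is preserved. Since $XH=0$ and $X\mathbf J=0$, Eqs. (3) are preserved with $\delta E\to\delta E-ZH$ and $\delta\mathbf J\to\delta\mathbf J-Z\mathbf J$. The change at order $k$ is

$$\mathbf F\to\mathbf F+\mathcal J\boldsymbol\zeta,\qquad\boldsymbol\omega_A\to\boldsymbol\omega_A+D\boldsymbol\theta_A,\qquad
\mathcal J\boldsymbol\zeta=D^2\boldsymbol\zeta+\frac m{r^3}\left[\boldsymbol\zeta-3\mathbf n(\mathbf n\cdot\boldsymbol\zeta)\right], \tag{10}$$

and all other changes are of higher order.

The shifts in (9) decay as $1/r$ for $\mathbf x$, and at least as $1/r^2$ for $\mathbf v$ and $\mathbf S_A$. They do not change the incoming or outgoing asymptotic motion. Gauge-equivalent reactions therefore give the same scattering.

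To prove the converse, let $(\mathbf F,\boldsymbol\omega_A)$ now denote the difference of two reactions, of any degree in the spins. Its *leading part* consists of the terms in $\mathbf F$ and $\boldsymbol\omega_A\times\mathbf S_A$ with the lowest order $k$ and, within that order, the lowest power $u^p$. Integrate this part along a straight line $\mathbf x=\mathbf b+\mathbf vt$, with $\mathbf b\cdot\mathbf v=0$ and fixed spins:

$$\Delta\mathbf S_A=\int\boldsymbol\omega_A\times\mathbf S_A\,dt,\qquad \Delta\mathbf v=\int\mathbf F\,dt,\qquad\Delta\mathbf x=-\int t\,\mathbf F\,dt . \tag{11}$$

By variation of constants, these are the differences in the outgoing spins, velocity and position offset, at lowest PN order and lowest order in $m/(bv^2)$.

Suppose they vanish for all lines and spins. By the lemma of Appendix A, the leading part of $\mathbf F$ is $D_0\boldsymbol\eta$ with $\boldsymbol\eta\in\mathcal M_2$. Integration by parts gives $\int\boldsymbol\eta\,dt=\Delta\mathbf x=0$, so $\boldsymbol\eta=D_0\boldsymbol\zeta$ with $\boldsymbol\zeta\in\mathcal M_1$.

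Likewise, the leading torque on body $A$ is $D_0\mathbf g_A$. Since $D_0(\mathbf S_A\cdot\mathbf g_A)=0$, uniqueness in the lemma gives $\mathbf S_A\cdot\mathbf g_A=0$. The part of $\mathbf g_A$ of degree $d$ in $\mathbf S_A$ therefore equals $\boldsymbol\theta_A\times\mathbf S_A$, with $\boldsymbol\theta_A=(d+1)^{-1}\partial_{\mathbf S_A}\times\mathbf g_A$.

The lowest power of $u$ in (10) is $(D_0^2\boldsymbol\zeta,D_0\boldsymbol\theta_A)$. Subtracting this gauge transformation thus removes the leading part. We repeat with the next power of $u$, of which there are finitely many at each order, and then with the next order. Either the entire difference is removed, or at some step one of the integrals (11) is nonzero. Hence *two local reactions are gauge equivalent if and only if they give the same scattering.*

Now let both reactions satisfy (3) with the same fluxes. The differences of the Schott terms contain no lower order or lower power of $u$ than the leading part, because $D_0$ is injective on $\mathcal M_q$ for $q\ge1$. Integrating the leading part of (3) along the line gives

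$$\mathbf v\cdot\Delta\mathbf v=0,\qquad \mathbf b\times\Delta\mathbf v+\Delta\mathbf x\times\mathbf v+\mu^{-1}(\Delta\mathbf S_1+\Delta\mathbf S_2)=0. \tag{12}$$

If $\Delta\mathbf S_A=0$, the components of (12) along $\mathbf v$, $\mathbf b$ and $\mathbf L$ give $\mathbf L\cdot\Delta\mathbf v=\mathbf L\cdot\Delta\mathbf x=\mathbf b\cdot\Delta\mathbf x=0$. Only the deflection $\mathbf b\cdot\Delta\mathbf v$ and the time delay, proportional to $\mathbf v\cdot\Delta\mathbf x$, remain. This proves result 4.

Reversing $\mathbf v$ and the spins at fixed $\mathbf b$ reverses the direction in which the line is traversed. Since $\mathbf F$ is odd and $\boldsymbol\omega_A$ is even,

$$\mathbf b\cdot\Delta\mathbf v\ \text{ and }\ \mathbf v\cdot\Delta\mathbf x\ \text{ are odd scalars},\qquad \int\boldsymbol\omega_A\,dt\ \text{ is an even pseudovector}. \tag{13}$$

Through linear order in the spins, every scalar formed from $\mathbf b$, $\mathbf v$ and $\mathbf S_A$ is a function of $b^2$ and $v^2$ times $1$ or $\mathbf L\cdot\mathbf S_A$, and is even. At this order only the spin-independent part of $\boldsymbol\omega_A$ matters. Every such pseudovector is a function of $b^2$ and $v^2$ times $\mathbf L$, and is odd.

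All the quantities (13) therefore vanish, at every step of the procedure. *Through linear order in the spins, any two solutions of (3) are gauge equivalent to all PN orders.* In particular, any reaction torque linear in the spins can be absorbed into their definition.

It remains to count the torque-free solutions. Requiring that (9) produce no torque gives, at each order, an equation $D\boldsymbol\theta_A=f_A\mathbf L$. Here $f_A$ is an odd spinless scalar determined by lower orders. By Appendix A, this fixes $\boldsymbol\theta_A$ uniquely. The map $\boldsymbol\zeta\mapsto\mathcal J\boldsymbol\zeta$ is injective, because its lowest power of $u$ is $D_0^2$. The free parameters are thus exactly the coefficients of $\boldsymbol\zeta$.

Let $P_k$ stand, at each occurrence, for an arbitrary homogeneous polynomial of degree $k$ in $v^2,\dot r^2,u$. It has $N_k=(k+1)(k+2)/2$ coefficients, and $N_{-1}=0$. Then

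$$\boldsymbol\zeta=\frac{P_k\,\dot r\mathbf n+P_k\,\mathbf v}{r}+\frac1{r^2}\sum_A\left[P_k\,\mathbf n\times\mathbf S_A+P_{k-1}\,\dot r\,\mathbf v\times\mathbf S_A+(P_{k-1}\,\dot r\mathbf n+P_{k-1}\,\mathbf v)\,\boldsymbol\ell\cdot\mathbf S_A\right]. \tag{14}$$

The remaining structures $\boldsymbol\ell(\mathbf n\cdot\mathbf S_A)$ and $\boldsymbol\ell(\mathbf v\cdot\mathbf S_A)$ are eliminated by the identity

$$(\mathbf a\cdot\mathbf S)\,\boldsymbol\ell=(\boldsymbol\ell\cdot\mathbf S)\,\mathbf a-(\mathbf a\cdot\mathbf n)\,\mathbf v\times\mathbf S+(\mathbf a\cdot\mathbf v)\,\mathbf n\times\mathbf S .$$

Those retained in (14) are independent, as one sees by taking $\mathbf S_A$ first in the orbital plane and then normal to it. There are $2N_k$ spinless coefficients, and $N_k+3N_{k-1}=(k+1)(2k+1)$ for each spin. This proves result 2.

## 5 Terms quadratic in the spins

### 5.1 Solvability

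Suppose that (3) has been solved through linear order in the spins, and at quadratic order below order $k$. The next equations are

$$\mathbf v\cdot\mathbf F+D\delta E=f,\qquad \mathbf x\times\mathbf F+\boldsymbol\tau+D\delta\mathbf J=\mathbf g, \tag{15}$$

where $f$ and $\mathbf g$ are known and quadratic in the spins. For a given torque, we claim that (15) is solvable if and only if

$$\langle\boldsymbol\ell\cdot\boldsymbol\tau\rangle=\langle\boldsymbol\ell\cdot\mathbf g-rf\rangle \tag{16}$$

on every circular Kepler orbit. The brackets denote the time average at fixed, arbitrarily oriented spins. Necessity follows by averaging (15), since $r$ and $\boldsymbol\ell$ are constant on such an orbit.

For sufficiency, note that at $\mathbf v_\perp=0$ the pseudoscalar $\mathbf n\cdot(\mathbf g-\boldsymbol\tau)$ is $\mathbf n\cdot(\mathbf S_1\times\mathbf S_2)$ times an odd spinless scalar. By Appendix A it equals some $D\chi$ there. Hence $\mathbf n\cdot(\mathbf g-\boldsymbol\tau)=D\chi+\mathbf v_\perp\cdot\mathbf K$, with a local $\mathbf K$ orthogonal to $\mathbf n$.

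Choose $\delta\mathbf J=\chi\mathbf n-r\mathbf K$. Then $\mathbf g'=\mathbf g-\boldsymbol\tau-D\delta\mathbf J$ is orthogonal to $\mathbf n$, and $\mathbf F=\mathbf g'\times\mathbf n/r+F_n\mathbf n$ solves the second equation of (15). The first becomes

$$\dot rF_n+D\delta E=h,\qquad h=f-\boldsymbol\ell\cdot\mathbf g'/r .$$

On circular orbits, where $\dot r=0$ and $u=v^2$, the scalar $h$ has the form

$$h=\frac{v^{2k}}{r^5}\sum_{A,B}\left[a_{AB}\,v^2\,\mathbf S_A\cdot\mathbf S_B+b_{AB}\,v^2(\mathbf n\cdot\mathbf S_A)(\mathbf n\cdot\mathbf S_B)+c_{AB}(\mathbf v\cdot\mathbf S_A)(\mathbf v\cdot\mathbf S_B)\right]$$

with constant symmetric matrices $a,b,c$.

Let $Z_{AB}$ be the product of the components of $\mathbf S_A$ and $\mathbf S_B$ normal to the orbit, and $W_{AB}$ the scalar product of their in-plane parts. The average of the sum is $v^2\sum[a_{AB}Z_{AB}+(a+\tfrac12b+\tfrac12c)_{AB}W_{AB}]$. Equation (16) says that it vanishes, so $a=0$ and $b=-c$.

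On circular orbits, $h$ then equals $D$ applied to $r^{-4}u^k\sum c_{AB}(\mathbf n\cdot\mathbf S_A)(\mathbf v\cdot\mathbf S_B)$. After this derivative is subtracted, the remainder at $\dot r=0$ is divisible by $v^2-u$. The step (7) completes the solution, which proves the claim.

The right side of (16) is $r^{-4}v^{2k+2}$ times a constant linear combination of the $Z_{AB}$ and $W_{AB}$. Condition (C) eliminates the $Z_{AB}$. Indeed, the argument of Sec. 3 shows that, given (C), the first equation of (3) minus $\boldsymbol\ell/r$ dotted into the second holds on aligned circular orbits for *any* trial reaction. Its lowest nontrivial order says that $rf=\boldsymbol\ell\cdot\mathbf g$ for aligned spins.

To match the $W_{AB}$, consider the precessions

$$\boldsymbol\omega_A=\frac1{r^4}\sum_B\sum_{p=0}^ku^pv^{2(k-p)}\left[\kappa^p_{AB}\,\mathbf n\,(\mathbf v\cdot\mathbf S_B)+\bar\kappa^p_{AB}\,\mathbf v\,(\mathbf n\cdot\mathbf S_B)\right], \tag{17}$$

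which contain $8(k+1)$ constants. On a circular orbit, $\boldsymbol\ell\cdot(\mathbf n\times\mathbf S)=\mathbf v\cdot\mathbf S$ and $\boldsymbol\ell\cdot(\mathbf v\times\mathbf S)=-v^2\,\mathbf n\cdot\mathbf S$. Therefore

$$\langle\boldsymbol\ell\cdot\boldsymbol\tau\rangle=\frac{v^{2k+2}}{2\mu r^4}\sum_{A,B,p}(\kappa^p_{AB}-\bar\kappa^p_{AB})\,W_{AB}. \tag{18}$$

Equation (16) imposes three independent linear conditions on these constants, one each for $W_{11}$, $W_{12}$ and $W_{22}$. They can always be met. Induction on $k$ completes the proof of result 1.

We can test (16) at 3.5PN order with the fluxes in Eq. (3.8) of [2]. Take the spinless 2.5PN solution (8), for which $\delta E=16\mu m\dot rv^2/(5r^2)$ and $\delta\mathbf J=0$. In units of $mv^2/r^6$, the averages of the $S_1S_2$ terms are

$$\langle\Phi_E\rangle=\tfrac{188}5Z_{12}-\tfrac{302}{15}W_{12},\qquad
\langle\boldsymbol\ell\cdot\boldsymbol\Phi_J\rangle/r=28Z_{12}-16W_{12},\qquad
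\langle X\delta E\rangle=-\tfrac{48}5Z_{12}+\tfrac{24}5W_{12}.$$

Equation (16) gives

$$\langle\boldsymbol\ell\cdot\boldsymbol\tau\rangle/r=\langle\Phi_E-\boldsymbol\ell\cdot\boldsymbol\Phi_J/r+X\delta E\rangle=\tfrac23W_{12}.$$

This agrees with the directly computed torque of [2], whose value at $\dot r=0$ is $\tfrac23\mu mr^{-5}(\mathbf v\cdot\mathbf S_2)\,\mathbf n\times\mathbf S_1$ for body 1. It is the relation between torque and flux imbalance discussed by Morras [11]. A torque-free ansatz thus has no solution at spin-spin order.

### 5.2 The undetermined terms

Two solutions that agree below order $k$ differ at that order by a solution of (15) with $f=0$ and $\mathbf g=0$. Conversely, each such solution extends to all higher orders, by Sec. 5.1 applied with zero fluxes. We count these solutions modulo (10).

First consider the torques. By (13), the straight-line integral of a $u^p$ term in $\boldsymbol\omega_A$ is a combination of $\mathbf b(\mathbf v\cdot\mathbf S_B)$ and $\mathbf v(\mathbf b\cdot\mathbf S_B)$. Homogeneity fixes the powers of $b$ and $v$ in the coefficients. These are exactly the integrals of the $u^p$ terms of (17).

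We may therefore subtract such terms and apply Appendix A, successively for $p=0,\dots,k$. This reduces $\boldsymbol\omega_A$ to the form (17), modulo $D\boldsymbol\theta_A$. The reduction is unique, because a nonzero expression (17) has $\Delta\mathbf S_A\ne0$ at its lowest power of $u$. Requiring (18) to vanish leaves $8(k+1)-3=8k+5$ free coefficients in the torques.

Next consider torque-free solutions. For any odd scalars $\lambda\in\mathcal M_2^{2k+1}$ and $\rho\in\mathcal M_4^{2k+1}$, the force

$$\mathbf F=(D\lambda)\mathbf v-2\lambda\frac ur\mathbf n+(D\rho)\,\mathbf L\times\mathbf x+2\rho\,\mathbf L\times\mathbf v \tag{19}$$

satisfies

$$\mathbf v\cdot\mathbf F=D(\lambda v^2+\rho L^2),\qquad \mathbf x\times\mathbf F=D[(\lambda+\rho r^2)\mathbf L].$$

It is therefore a solution. It advances the motion along the orbit at the rate $\lambda$, and rotates the orbit in its plane at the rate $\rho L$. Choose

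$$(\lambda,\ r^2\rho)=\frac1{r^4}\sum_{A,B}\sum_{p=0}^{k-1}(\lambda^p_{AB},\ \rho^p_{AB})\,u^pv^{2(k-1-p)}(\mathbf n\cdot\mathbf S_A)(\mathbf v\cdot\mathbf S_B), \tag{20}$$

which contains $8k$ constants. For the leading part of (19), the integrals (11) give

$$\mathbf b\cdot\Delta\mathbf v=-L^2\!\int\!\rho\,dt,\qquad \mathbf v\cdot\Delta\mathbf x=v^2\!\int\!\lambda\,dt+L^2\!\int\!\rho\,dt .$$

Each $u^p$ term of (20) integrates to a nonzero multiple of $(\mathbf b\cdot\mathbf S_A)(\mathbf v\cdot\mathbf S_B)$. These four products span the odd scalars quadratic in the spins that can be formed from $\mathbf b$ and $\mathbf v$.

Thus, for each $p<k$, exactly one choice of the eight constants matches the deflection and delay of a given leading part. By Sec. 4, what remains at that power of $u$ is gauge.

We are left with solutions proportional to $u^k$. For these, $\delta\mathbf J$ is independent of $\mathbf v$. The condition $\mathbf x\cdot D\delta\mathbf J=0$ gives $\delta\mathbf J=\partial_{\mathbf x}(\mathbf x\cdot\delta\mathbf J)$. The function $\mathbf x\cdot\delta\mathbf J$ is homogeneous of degree $-k-2$, so contracting with $\mathbf x$ shows that it vanishes. Hence $\delta\mathbf J=0$, the force is radial, and $D\delta E$ must vanish at $\dot r=0$. The most general $\delta E$ is

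$$\delta E=\frac{u^k}{r^4}\sum_{A,B}\left[a_{AB}\,\dot r\,\mathbf S_A\cdot\mathbf S_B+b_{AB}\,\dot r\,(\mathbf n\cdot\mathbf S_A)(\mathbf n\cdot\mathbf S_B)+c_{AB}(\mathbf n\cdot\mathbf S_A)(\mathbf v\cdot\mathbf S_B)\right],$$

with $a$ and $b$ symmetric.

At $\dot r=0$, the operator $rD_0$ turns the three structures into $v^2\mathbf S_A\cdot\mathbf S_B$, $v^2(\mathbf n\cdot\mathbf S_A)(\mathbf n\cdot\mathbf S_B)$ and $(\mathbf v\cdot\mathbf S_A)(\mathbf v\cdot\mathbf S_B)$. These are independent, so $a=b=0$ and $c$ is antisymmetric. This leaves one solution,

$$\mathbf F=\frac{u^k}{r^6}\,\mathbf L\cdot(\mathbf S_1\times\mathbf S_2)\,\mathbf n,\qquad \delta E=\frac{u^k\,\mathbf L\cdot(\mathbf S_1\times\mathbf S_2)}{(k+5)\,r^5}. \tag{21}$$

It has $\mathbf b\cdot\Delta\mathbf v\ne0$ and is not gauge.

Equations (19)–(21) thus give all torque-free solutions modulo gauge, with $8k+1$ coefficients. Adding the $8k+5$ torque coefficients gives $16k+6$. Every nonzero combination changes a scattering observable, so all of them are physical. This proves result 3. The expressions (17) and (19)–(21) vanish for aligned spins, which is why this ambiguity does not appear in [9,10].

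## 6 Concluding remarks

The balance method is complete through spin-orbit order at every PN order. Once the Hamiltonian and the fluxes are known in the same variables, Eq. (8) gives the reaction for precessing, eccentric orbits by differentiation and polynomial division. Equation (14) gives all of its gauge freedom. We have expanded (8) into numerical coefficients only at 3.5PN order, as a check.

The spin-spin extension proposed in [7] cannot determine the equations of motion. The fluxes fix three averaged torque coefficients at each order, and leave $16k+6$ other coefficients free. Result 4 identifies the information that must be added. Scattering losses have been used before to fix a spinless reaction force [16], and result 4 shows that scattering data suffice for the local terms at every order in spin.

Balance itself is an assumption here, as in [4,7]. Horizon absorption and effects of second order in the reaction are excluded. The existence proof stops at quadratic order in the spins.

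## Appendix A: Total time derivatives

**Lemma.** *Let $f\in\mathcal M_{q+1}^{w+1}$, with $q\ge1$, contain fixed powers of $u$ and of the spins. If $\int f\,dt=0$ along every straight line missing the origin, then $f=D_0g$ for a unique $g\in\mathcal M_q^w$. This $g$ contains the same powers of $u$ and of the spins.*

This is a version, for fields singular at the origin, of the description of the kernel of the tensor ray transform [17]. The proof uses the operators of John [18].

Uniqueness holds because a function that is constant along lines and decays at infinity is zero.

For existence, treat the spins as parameters and each component separately. Then $f$ is smooth for $\mathbf x\neq0$, homogeneous in $\mathbf x$ of degree at most $-2$, and a homogeneous polynomial in $\mathbf v$ of some degree $d$. We show by induction on $d$ that any such $f$ with vanishing line integrals has a decaying primitive that is polynomial in $\mathbf v$, of degree $d-1$.

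If $d=0$, then $\partial_{\mathbf x}f$ is integrable on every plane missing the origin, and its line integrals vanish. Its Fourier transform on each such plane is therefore zero. Hence $f=0$, and the primitive is zero.

For $d\ge1$, define

$$g(\mathbf x,\mathbf v)=-\int_0^\infty f(\mathbf x+t\mathbf v,\mathbf v)\,dt=\int_{-\infty}^0f(\mathbf x+t\mathbf v,\mathbf v)\,dt .$$

For nonzero $\mathbf x$ and $\mathbf v$, at least one half-line misses the origin, and the two expressions agree where both are defined. So $g$ is smooth there and satisfies $D_0g=f$. It is homogeneous of negative degree in $\mathbf x$, and positively homogeneous of degree $d-1$ in $\mathbf v$. Consequently $g$ and all its derivatives tend to zero at both ends of each line.

The operators $R_{ij}=\partial_{x^i}\partial_{v^j}-\partial_{x^j}\partial_{v^i}$ commute with $D_0$. Thus $R_{ij}f=D_0R_{ij}g$ has vanishing line integrals, and it has degree $d-1$ in $\mathbf v$. By induction and uniqueness, $R_{ij}g$ is a polynomial of degree $d-2$ in $\mathbf v$, or zero if $d=1$.

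Let $T_{jI}$ be the symmetric tensor of $d$-th velocity derivatives of $g$, where $I$ denotes $d-1$ indices. Differentiating $R_{ij}g$ a further $d-1$ times in $\mathbf v$ gives $\partial_{x^i}T_{jI}=\partial_{x^j}T_{iI}$. Homogeneity gives $v^jT_{jI}=0$. Therefore

$$D_0T_{iI}=v^j\partial_{x^j}T_{iI}=\partial_{x^i}(v^jT_{jI})=0 .$$

Since $T$ decays, it vanishes, and $g$ is polynomial in $\mathbf v$. This completes the induction.

Finally, $g$ inherits the covariance of $f$ and its polynomial dependence on the spins. At fixed $\mathbf n$ it is a polynomial covariant under rotations about $\mathbf n$, so it is built from scalar and vector products of $\mathbf n$, $\mathbf v$ and $\mathbf S_A$ [12]. Its homogeneity then places it in $\mathcal M_q^w$. ∎

An odd spinless scalar is odd in $\dot r$, so its line integrals vanish. Applying the lemma to successive powers of $u$ shows that every such scalar in $\mathcal M_{q+1}$, $q\ge1$, equals $Dg$ for a unique even scalar $g\in\mathcal M_q$.

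## Appendix B: Nonpolynomial terms on bound orbits

Tail terms evaluated on bound orbits are not polynomials. To cover such terms, let the coefficients of the formal PN series be arbitrary smooth covariant functions on the set of states with negative Newtonian energy and $\mathbf L\ne0$. Circular orbits are included. We retain the time-reversal parities of (4), so that only the dissipative part of the force is being determined. We work through linear order in the spins.

Equation (8) remains a solution, with $\mathbf K=(\mathbf n\cdot\boldsymbol\Phi_J)\mathbf v_\perp/\ell^2$. Only (C) is needed. Both divisions are by functions with simple zeros, and so give smooth quotients.

For uniqueness, note that an odd scalar $f$ is odd in $\dot r$ and has zero average over the Kepler period $P$. The smooth function $P^{-1}\int_0^Pt\,f(t)\,dt$, evaluated along the orbit through a given state, has $D$-derivative $f$. Its even part has the same derivative. Thus every odd scalar has a smooth even primitive.

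Consider the lowest order at which two solutions differ. The difference $\boldsymbol\omega_A$ is an odd scalar times $\mathbf L$, and is removed by a choice of $\boldsymbol\theta_A$. We then have

$$\mathbf v\cdot\mathbf F+D\delta E=0,\qquad \mathbf x\times\mathbf F+D\delta\mathbf J=0 .$$

A shift $\boldsymbol\zeta$ produces a solution of these equations, with

$$\mathbf F=\mathcal J\boldsymbol\zeta,\qquad -\delta E=\mathbf v\cdot D\boldsymbol\zeta+\frac ur\,\mathbf n\cdot\boldsymbol\zeta,\qquad-\delta\mathbf J=\mathbf x\times D\boldsymbol\zeta-\mathbf v\times\boldsymbol\zeta . \tag{22}$$

For this solution, $\mathbf x\cdot\delta\mathbf J=\mathbf L\cdot\boldsymbol\zeta$. Subtracting the shift $\boldsymbol\zeta=(\mathbf x\cdot\delta\mathbf J)\mathbf L/L^2$ therefore makes $\mathbf x\cdot\delta\mathbf J=0$. Differentiating, and using $\mathbf x\cdot D\delta\mathbf J=0$, gives $\mathbf v\cdot\delta\mathbf J=0$. Hence $\delta\mathbf J=-\lambda\mathbf L$ and $\mathbf F=\nu\,\mathbf x+(D\lambda)\mathbf v$, with odd scalars $\lambda$ and $\nu$.

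Put $y=\mathbf x\cdot\mathbf v$ and $N=-\delta E-\lambda v^2$. The energy equation becomes

$$DN=y\,(\nu+2m\lambda/r^3).$$

Since $N$ is odd, $N=yN_1$ with $N_1$ smooth. At $y=0$ the last equation gives $N_1\,Dy=0$. There $Dy=v^2-u$ vanishes only on circular orbits, so by continuity $N_1=0$ whenever $y=0$. Thus $N/y^2$ is a smooth odd scalar.

Choose even scalars $C$ and $B$ with $DC=N/y^2$ and $DB=\lambda-2yC$. For $\boldsymbol\zeta=yC\,\mathbf x+B\,\mathbf v$, Eq. (22) gives

$$-\delta\mathbf J=(2yC+DB)\mathbf L=\lambda\mathbf L,\qquad -\delta E=\lambda v^2+y^2DC=\lambda v^2+N .$$

These are the Schott terms of the difference. After this shift is subtracted, $\mathbf x\times\mathbf F=0$ and $\mathbf v\cdot\mathbf F=0$. Hence $\mathbf F=0$ wherever $\dot r\neq0$, and so everywhere by continuity. Induction on the PN order proves that the solution is unique up to a smooth gauge transformation.
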